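# Emission of ring dark solitons from the soft walls of boxlike traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the number of ring dark solitons that an interaction quench creates in a wide two-dimensional trap with power-law walls. If the coupling is multiplied by $c>1$, the wall emits more than $(c+\sqrt c-2)/(2\sqrt c)$ solitons, whatever its thickness and its exponent $\alpha$. Thus at least one ring appears for every $c>1$, and at least two for $c\ge4$. For strong quenches the number grows at least as $c^{1/2+1/\alpha}$, faster than the $\sqrt c$ of a hard wall. We do not assume that the quench is weak or that the edge of the cloud relaxes. The soliton-free expanding regime found numerically in small traps is therefore absent in the limit of wide traps.

---

A sudden change of the scattering length is a simple way to drive a Bose-Einstein condensate far from equilibrium. In mean-field theory it leaves a uniform density unchanged, so in a boxlike trap the excitations originate at the wall. Among them are ring dark solitons (RDSs), which can later break into vortex pairs [1].

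Soliton production is understood when the problem is integrable. A quenched dark soliton splits into several [2,3]. Halperin and Bohn noted that the density profile at a hard wall is half a black soliton and splits in the same way [4]. The scattering data of Ref. [2] then give $\lceil\sqrt c\,\rceil-1$ solitons per hard wall. The corresponding quench in a disk was simulated in Ref. [5]. Tamura, Chen and Hung observed RDSs after lowering a wall, and attributed them to atom number conservation as the edge moves outward [6].

A soft wall breaks integrability, and solitons radiate when they meet it [7]. Du et al. [8] simulated interaction quenches for power-law walls and found five regimes. In one of them, called expanding oscillating, $c>1$ but no RDS forms. To our knowledge, no bound on the number of solitons emitted by a soft wall has been proved. Asymptotic stability theorems [9,10] do not supply one, since they start near a soliton and have no wall.

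In this letter we obtain such bounds for every $\alpha>0$ and every $c>1$. The physical idea is the balance of missing atoms of Refs. [2,6]. To make it a proof, we derive a virial inequality for the wall and a transport estimate that prevents solitons from returning to it.

With $\hbar=m=1$, the model of Ref. [8] is
$$i\psi_t=-\tfrac12\nabla^2\psi+\Big(\frac{(r-w)_+}{b}\Big)^{\alpha}\psi+cg|\psi|^2\psi .\tag{1}$$
The initial state is the ground state for $c=1$, with chemical potential $\mu$. We measure density in units of $\mu/g$, length in $(c\mu)^{-1/2}$ and time in $(c\mu)^{-1}$, and remove a uniform phase rotation. Let $x$ be the distance inward from $r=w$, and let $\rho=|\psi|^2$. As $w\to\infty$ at fixed $\mu$, Eq. (1) becomes
$$i\psi_t=-\tfrac12\psi_{xx}+U\psi+(\rho-1)\psi ,\tag{2}$$
with $U=(|x|/B)^\alpha$ for $x<0$ and $U=0$ for $x\geq0$. This limit is justified at the end. The wall thicknesses in healing lengths, before and after the quench, are
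$$\beta=b\mu^{1/2+1/\alpha},\qquad B=\beta c^{1/2+1/\alpha}.$$

For $0<\gamma\le1$, let $f_\gamma$ be the positive minimizer of
$$\mathcal E_\gamma=\int\Big\{\tfrac12|\psi_x|^2+U\rho+\tfrac\gamma2\big[(1-\rho)^2-\mathbf 1_{x<0}\big]\Big\}dx .$$
It solves $-\frac12f_\gamma''+Uf_\gamma=\gamma(1-f_\gamma^2)f_\gamma$, lies between 0 and 1, and is a translate of $\tanh\sqrt\gamma x$ on $x\ge0$. The initial state is $f_{1/c}$. We write $f=f_1$ and $h=f^2$, and define the equilibrium edge width
$$\Omega(B)=\int h(1-h)\,dx .$$

The dark soliton of velocity $\lambda$ is $S_\lambda(y)=\kappa\tanh\kappa y+i\lambda$, where $\kappa=\sqrt{1-\lambda^2}$. We identify solitons by this full profile, which includes the density notch and the phase jump.

We say that the wall *emits* solitons with velocities $\lambda_1,\dots,\lambda_m$ (repetitions allowed) if the following holds for every $\varepsilon>0$. Every sufficiently long interval of positive times contains a $t$ at which
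$$|\psi(X_j+y,t)-e^{i\theta_j}S_{\lambda_j}(y)|<\varepsilon\quad\text{for }|y|\le1/\varepsilon,\quad j=1,\dots,m,\tag{3}$$
for some phases $\theta_j$ and centers $X_j$, with the $m$ windows disjoint and contained in $x>0$.

**Theorem.** *For all $\alpha,\beta>0$ and $c>1$, the number*
$$Q=\frac32\Big[\Omega(B)+\Big(\sqrt c-\frac2{\sqrt c}\Big)\Omega(\beta)\Big]\tag{4}$$
*is positive, and the wall emits at least $\mathcal N=\lceil Q\rceil$ solitons with velocities in $(\frac12,1)$. Moreover,*
$$\mathcal N>\frac{c+\sqrt c-2}{2\sqrt c},\qquad\text{and for }c\ge2,\quad \mathcal N>\frac{3\alpha\beta\,c^{1/2+1/\alpha}}{2(\alpha+1)(2\alpha+1)} .\tag{5}$$
*For each such $\varepsilon$ and $t$, the radial profile of the solution of Eq. (1) also satisfies (3) once $w$ is large enough. It then contains at least $\mathcal N$ RDSs.*

In the phase diagram of a wide trap, every wall thus gives at least one ring for $c>1$, two for $c\ge4$, and three for $c\ge12.7$. In general, it gives at least $m+1$ rings when
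$$2\sqrt c\ge 2m-1+\sqrt{(2m-1)^2+8},\qquad m\ge1 .$$
The values $c=1$ and $c=4$ coincide with the exact thresholds of a hard wall.

We begin the proof with the conserved quantities. Put $W=f'/f$ and $\zeta=\rho-h$. Then
$$W'+W^2=2(U+h-1),\qquad |\psi_x|^2=|\psi_x-W\psi|^2+W\rho_x-W^2\rho .\tag{6}$$
The excess energy and the atom deficit are
$$E=\mathcal E_1(\psi)-\mathcal E_1(f)=\int e,\quad e=\tfrac12|\psi_x-W\psi|^2+\tfrac12\zeta^2,\qquad D=\int(h-f_{1/c}^2).$$

Standard energy methods [11] give a global solution, with $\|\psi_x\|_2$, $\|\sqrt U\psi\|_2$, $\|\zeta\|_2$ and $\|\psi\|_\infty$ bounded in time. Such bounds give compactness for locally uniform convergence in $(x,t)$. Finite-energy solutions are unique, by Gronwall's inequality in $L^2$. Hence the flow is continuous under local limits. Limits taken ever farther from the wall solve the *free* equation, which is Eq. (2) with $U=0$.

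The operator $\Lambda=-\frac12\partial_x^2+U+3h-1$ is $2h$ plus a nonnegative operator that annihilates $f$. It therefore has a bounded inverse with positive kernel. Since $\Lambda f'=-U'f\ge0$, we have $f'>0$.

Next we show that
$$Q=\tfrac32(D-2E).\tag{7}$$
The equation for $f_\gamma$ gives $\int(\frac12f_\gamma'^2+Uf_\gamma^2)=\gamma\int f_\gamma^2(1-f_\gamma^2)$, and so
$$\int(\mathbf 1_{x>0}-f_\gamma^2)-2\mathcal E_1(f_\gamma)=(1-2\gamma)\int f_\gamma^2(1-f_\gamma^2).$$
By scaling, the last integral equals $\sqrt c\,\Omega(\beta)$ for $\gamma=1/c$. Subtracting the case $\gamma=1$ proves (7).

To estimate $\Omega$, use the first integral $f'^2=(1-h)^2-2\int_x^\infty Uh'$. It gives $f'\le1-h$, strictly for $x<0$, so $\Omega>\int f^2f'=\frac13$. With $\Phi(s)=s^{1+1/\alpha}$, we also have
$$\Omega>\int Uh\,dx=\frac B{\alpha+1}\int_0^1\Phi(U)\,dh .$$
Since $d(f'^2/2)/dh=U-(1-h)$, convexity and integration by parts give
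$$\int_0^1[\Phi(U)-\Phi(1-h)]\,dh\ge\tfrac12\int_0^1\Phi''(1-h)f'^2\,dh\ge0 .$$
Thus $\Omega(B)>\alpha B/[(\alpha+1)(2\alpha+1)]$. This proves (5) and $Q>0$ for $c\ge2$.

For $1<c<2$, set $\gamma=1/c$ and $\eta=f_\gamma/f$. Then $(h\eta')'=2ff_\gamma[1-h-\gamma(1-f_\gamma^2)]$ is positive wherever $\eta>1$, while $h\eta'$ vanishes at $\pm\infty$. Hence $\eta\le1$ and $D>0$. The same comparison shows that each $f_\gamma$ is the only positive finite-energy solution of its equation. Since $f_\gamma$ minimizes $\mathcal E_\gamma$,
$$E\le\tfrac{1-\gamma}2\int[(1-f_\gamma^2)^2-(1-h)^2]\le(1-\gamma)D<D/2 .$$
So $Q>0$ and $\mathcal N\ge1$, which gives (5) in this range.

We now show that the combination $D-2E$ must leave the wall. With $j=\operatorname{Im}\bar\psi\psi_x$, the momentum balance is
$$j_t+\big(|\psi_x|^2+\tfrac12\rho^2-\tfrac14\rho_{xx}\big)_x=-U'\rho .$$
Subtract the same identity for $f$ and use (6). For a compactly supported multiplier $A(x)$,
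$$\frac d{dt}\int Aj=\int A'\big(|\psi_x-W\psi|^2+\tfrac12\zeta^2\big)+\int\zeta\,\mathcal LA,\tag{8}$$
where, with $\varphi_A=A'+2WA$,
$$\mathcal LA=-\tfrac14A'''-(WA')'+(h-W^2)A'-U'A=h\varphi_A-\frac{(h\varphi_A')'}{4h}.$$

**Lemma 1.** *There is a function $a>0$ with $\mathcal La=1$ and $a'<1$. As $x\to+\infty$, $a'-1$ and its derivatives decay exponentially. As $x\to-\infty$, $a=o(|x|)$, $a'=O(1)$ and $a''=O(\sqrt U)$.*

*Proof.* Let $k=\Lambda^{-1}[2f(1-h)]$, $\varphi=1+k/f$ and $a=h^{-1}\int_{-\infty}^xh\varphi$. Then $\varphi_a=\varphi$ and $\Lambda(f\varphi)=2f$, which is $\mathcal La=1$. Put $s=k/f'$, so that $\varphi=1+Ws$. Integration by parts gives
$$1-a'=\frac{2W}h\int_{-\infty}^xh\,\big(1-\tfrac12s'\big).\tag{9}$$

The function $H=f'^2(s'-1)=f'k'-f''k-f'^2$ vanishes at $\pm\infty$. The equations for $k$ and $f'$ give
$$H'=h'|U'|\,(s-2|x|/\alpha)\quad(x<0),\qquad H'=0\quad(x>0).$$
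Suppose $H$ had a positive maximum, necessarily at some $x<0$. There $s=2|x|/\alpha$ and $s'>1$, so $H'>0$ just to the right, a contradiction. Thus $s'\le1$, and (9) gives $a'<1$.

On $x\geq0$ we have $s'=1$, and (9) gives the exponential decay. As $x\to-\infty$, the Liouville-Green asymptotics give $W\sim\sqrt{2U}$. Hence
$$\varphi'=-4h^{-1}\int_{-\infty}^xh(1-h\varphi)=O(1/W),$$
so $\varphi$, $s$ and $a$ are $o(|x|)$. Integrating $H'$ gives $H=O(hU)$, so $s'=O(1)$. Equation (9) and its derivative give the other two bounds. ∎

Fix a smooth even cutoff $\chi$ that equals 1 on $[-1,1]$ and decreases to 0 on $[1,2]$. For a profile $q$ on the whole line, define
$$E(q)=\tfrac12\int\big[|q'|^2+(1-|q|^2)^2\big],\qquad D(q)=\lim_{\ell\to\infty}\int\chi(x/\ell)^2(1-|q|^2).$$

Call a sequence $(y_k,t_k)$, with $y_k\to\infty$ and $t_k\ge0$, *clean* if the energy of $\psi(\cdot,t_k)$ within any fixed distance of $y_k$ tends to zero. Its *outgoing wave* $q_k$ equals $\psi(\cdot,t_k)$ for $x\ge y_k$. For $x\le y_k-1$ it equals the value of $\psi/|\psi|$ at $(y_k,t_k)$, and it is linear in between.

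**Lemma 2.** *Some clean sequence satisfies $\liminf\,[D(q_k)-2E(q_k)]\ge D-2E$.*

*Proof.* Let $T\to\infty$ and $L=T^{1/3}$. Take $A=a$ for $x\le L$, and $A'=a'\chi(x_+/L)-\nu$. Here $\nu\ge0$ is a smooth bump on $[T,2T]$, of height $O(L/T)$, chosen so that $A=0$ beyond $2T$. Then $\mathcal LA-\chi(x_+/L)\to0$ in $L^2$.

The continuity equation gives $\|x\psi\|_{L^2(x<0)}\le C(1+t)$. Together with the bounds of Lemma 1, this justifies (8) for our $A$. It also gives $\int Aj=o(T)$ for $0\le t\le T$. Since $a'<1$,
$$\frac d{dt}\int Aj\le\int\chi(x_+/L)\,(2e+\zeta)+o(1).$$
Hence the last integral is at least $-o(1)$ at some $t\in[0,T]$.

That integral is an average of $P(y)=\int_{-\infty}^y(2e+\zeta)=O(\sqrt L)$ over $y\in[L,2L]$, with density $O(1/L)$. The points $y$ having energy above $L^{-1/8}$ within distance $L^{1/8}$ have measure $O(L^{1/4})$, so they contribute $o(1)$. We may thus choose clean points with $P(y)\ge-o(1)$.

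Finally, the continuity equation gives $\lim_\ell\int\chi(x_+/\ell)^2\zeta=-D$ at every time. Therefore $D(q)-2E(q)=D-2E+P(y)+o(1)$. ∎

Away from the wall we can use the Zakharov-Shabat system [12]. For real $\lambda$ it reads
$$u_x=i\lambda u+\psi\bar u,\qquad u_t=-i\big(\lambda^2+\tfrac12(\rho-1)\big)u+\big(\tfrac i2\psi_x-\lambda\psi\big)\bar u .\tag{10}$$
The two equations are compatible wherever $U=0$. For finite-energy solutions this follows by mollifying in $x$. For a nonzero solution, put $n=|u|^2$ and $\omega=\omega_1+i\omega_2=\psi\bar u/u$. Then
$$n_x=2\omega_1n,\qquad n_t+(vn)_x=0,\qquad v=2\lambda+\omega_2,\qquad|\omega|=|\psi| .\tag{11}$$

The first equation in (10) is the eigenvalue problem of the real Dirac operator $\mathcal Hu=-i(u_x-\psi\bar u)$. For a finite-energy profile its essential spectrum is $|\lambda|\ge1$. By *eigenvalues* we mean those in $(-1,1)$, which are simple.

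On a constant background the solutions behave as $e^{\pm\kappa x}$. This exponential dichotomy persists wherever the energy per unit length is small [13]. Hence bounded solutions are eigenfunctions. They decay exponentially away from the boundedly many unit intervals where the energy is not small, uniformly for $\lambda$ in compact subsets of $(-1,1)$.

Given an eigenfunction, set
$$F=\int_x^\infty n,\qquad p=n/F,\qquad d=\lambda+\omega_2,\qquad\tilde\psi=\psi+u^2/F .$$
This is the Darboux transformation, which maps free solutions to free solutions. By Teschl's double commutation theorem [14], the operator of $\tilde\psi$ is unitarily equivalent to the restriction of $\mathcal H$ to $u^\perp$. Using $\omega_x=\psi_x\bar u/u-2id\,\omega$, one finds
$$p_x=p(2\omega_1+p),\qquad|\tilde\psi|^2=\rho+p_x,\qquad\tilde\psi_x=\psi_x+\frac u{\bar u}(p_x+2ipd).\tag{12}$$
The energy density changes by $\partial_x\big[p(\omega_1^2+\omega_1p+\frac13p^2-\kappa^2+d^2)\big]$.

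We have $p\to0$ at $-\infty$, and $(p,\omega_1,d)\to(2\kappa,-\kappa,0)$ at $+\infty$. Removing an eigenvalue therefore lowers the deficit by $2\kappa$ and the energy by $\frac43\kappa^3$.

If $q$ has no eigenvalue, then $\|\mathcal Hu\|\ge\|u\|$. Apply this to $u=\xi$ and $u=i\xi$, with $\xi$ real, and add the squares:
$$\int\xi^2(|q|^2-1)\ge-\int\xi'^2 .\tag{13}$$
We thus recover the classical trace inequalities [12] by the commutation method of Ref. [15]:
$$E(q)\ge\tfrac43\sum_j\kappa_j^3,\qquad D(q)\le2\sum_j\kappa_j .\tag{14}$$
We use the second only when there are finitely many eigenvalues.

In the resulting bound on $D(q)-2E(q)$, each eigenvalue contributes $2\kappa-\frac83\kappa^3\le\frac23$. This is the origin of the factor in (7). The contribution is positive only for $|\lambda|>\frac12$, and these are exactly the eigenvalues that the next lemma controls. By a *streamline* we mean a solution of $\dot X=v$. The integral of $n$ between two streamlines, which we call their mass, is conserved.

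**Lemma 3.** *For every $\varepsilon>0$ there are $\tau$ and $L$ with the following property. For all $|\lambda|\le1$ and all $u$, a streamline with $X(s)\ge L$ has mean velocity within $1+\varepsilon$ of $2\lambda$ on both $[s-\tau,s]$ and $[s,s+\tau]$.*

*Proof.* By (11) and the energy bound, $|v|\le C_0$ and $|n_x|\le C_0n$. Also, at each time $|v-2\lambda|\le1+\varepsilon/4$ outside at most $M$ "bad" unit intervals, with $M$ independent of time. By symmetry it suffices to prove the lower bound.

Take $L=\tau^2$, so that everything below occurs in $x>0$. Suppose the bound fails along a sequence $\tau\to\infty$, with the spectral parameters converging to $\lambda$. Outside the bad intervals, eventually $v\ge v_0:=2\lambda-1-\varepsilon/2$.

After rescaling by $\tau$, a subsequence of the streamlines converges to a Lipschitz curve. This curve has derivative $\sigma<v_0$ at some point. Zooming in there gives time intervals of length $2T\to\infty$ on which $X$ is within $o(T)$ of a line of slope $\sigma$.

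Choose the time in this interval at which $n(X(t),t)$ is largest. The facts we use are invariant under $(x,t)\to(-x,-t)$, so we may assume it lies in the first half. After a shift and a normalization,
$$X(0)=0,\qquad n(X(t),t)\le n(0,0)=1,\qquad X(t)\le\sigma t+\delta\qquad(0\le t\le T),$$
where $1\le\delta=o(T)$.

Let $K=4/(v_0-\sigma)$, $\delta\le\ell\le T/K$ and $m(\ell)=\int_{-\ell}^0n(x,0)\,dx$. A streamline starting in $[-\ell,0]$ cannot cross $X$, so it advances at most $v_0K\ell-2\ell$ during $[0,K\ell]$. It therefore spends at least a fixed fraction $\vartheta>0$ of that time in bad intervals.

Fix an integer $J>M/\vartheta$, and set $z=2+e^{C_0}$ and $c_1=e^{-C_0}z^{-J}$. Let $X_*$ be the streamline starting at $0$ or the one starting at $-\ell$. We claim that $n\ge c_1m(\ell)$ somewhere on $X_*$ during $[0,K\ell]$.

If not, consider the $J$ streamlines of the bundle separated from $X_*$ by masses $m(\ell)z^{-i}$, $1\le i\le J$. They always stay farther than 1 from $X_*$. The unit interval adjoining the $i$th on the side of $X_*$ has mass at most $m(\ell)z^{-i}$. The one on its other side thus has mass at most $e^{C_0}m(\ell)z^{-i}$, which is less than the mass up to the next streamline. So the $J$ streamlines are more than 1 apart, and at most $M$ lie in bad intervals at once. This contradicts $J\vartheta>M$.

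For $X_*=X$, the claim gives $m(\ell)\le1/c_1$. For the other choice, at some time a mass $c_1e^{-C_0}m(\ell)$ lies within unit distance to the left of $X_*$. Tracing it back to $t=0$ gives
$$m\big((2+2C_0K)\ell\big)\ge(1+c_1e^{-C_0})\,m(\ell).$$
Since $m(\delta)\ge e^{-C_0}$ and $T/\delta\to\infty$, iteration contradicts $m(\ell)\le1/c_1$. ∎

We count eigenvalues with a Prüfer angle. For $|\lambda|<1$, take the solution that decays at $+\infty$. Decay is preserved in time because streamlines have bounded speed. Let $\Theta=-\pi^{-1}\arg u$, chosen continuously. For $I=[\lambda_-,\lambda_+]$, define
$$N(x,t;I)=\Theta(x,t,\lambda_+)-\Theta(x,t,\lambda_-).$$

For any family of solutions of (10), $Z=n\,\partial_\lambda\arg u$ obeys $Z_x=n$ and $Z_t=-vn$. For the decaying family $Z=-F$, so $\Theta$ increases with $\lambda$.

Now suppose that a space-time point $P'$ lies to the left of every streamline through $P$, for all $\lambda\in I$. A family with a $\lambda$-independent value at $P$ has $Z(P)=0$, hence $Z(P')<0$. So the map carrying angles from $P$ to $P'$ increases with $\lambda$. It is also increasing in the angle and commutes with $\Theta\to\Theta+1$. Therefore $\lfloor N(P';I)\rfloor\ge\lfloor N(P;I)\rfloor$.

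Iterating this with Lemma 3 gives two statements. In both, $m$ is an integer, $N(x_0,t_0;I)\ge m$, $t_0\ge0$ and $x_0\ge L$. The positive constants $L,\sigma,C$ depend on $I$ only through its distance from $[-\frac12,\frac12]$.

**(a)** If $I\subset(\frac12,1)$, then $N(x,t;I)\ge m$ for all large $t$ and $0\le x\le\sigma t$.

**(b)** If $I\subset(-1,-\frac12)$, then $N(x_0-C,0;I)\ge m$.

The eigenvalues of a profile are the points where $\Theta-\Theta_-$ is an integer. Here $\Theta_-$ is the angle of the solution decaying at $-\infty$, and it decreases with $\lambda$. On the constant part of $q_k$, $\Theta_-=\text{const}-\arcsin\lambda/2\pi$. For a clean sequence we obtain two more statements.

**(c)** The number of eigenvalues of $q_k$ in $I$ lies between $\lfloor N(y_k,t_k;I)\rfloor$ and $N(y_k,t_k;I)+C$, with $C$ independent of $I$.

**(d)** Suppose each $q_k$ has at least $m$ eigenvalues in $I$, and its eigenvalues stay away from $\lambda_\pm$. Then $N(y_k-r,t_k;I)\ge m$ for some fixed $r$ and all large $k$.

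To see (d), note that $\Theta-\Theta_-$ has slope at least $1/2\pi$ in $\lambda$. At $x=y_k-1$ and $\lambda=\lambda_\pm$ it therefore stays away from the integers. Moving left along the constant background, it keeps its integer part, while its fractional part tends uniformly to $\frac12+\arcsin\lambda/\pi$. So the $N$ of $q_k$ tends to at least
$$m+(\arcsin\lambda_+-\arcsin\lambda_-)/2\pi>m .$$
On $[y_k-r,y_k]$ we have $\psi-q_k\to0$, which proves (d).

On $x\ge0$ the initial state is part of a translate of $\tanh(x/\sqrt c)$, a profile with finitely many eigenvalues [2]. Hence $N(x,0;I)$ is bounded uniformly in $x\ge0$ and $I$. For fixed $I$ it tends to $(\arcsin\lambda_+-\arcsin\lambda_-)/2\pi<1$ as $x\to\infty$.

**Lemma 4.** *There are $\lambda_1,\dots,\lambda_{\mathcal N}\in(\frac12,1)$ with the following property. Along every clean sequence with $y_k=o(t_k)$, the waves $q_k$ have $\mathcal N$ eigenvalues converging to these numbers.*

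*Proof.* It suffices to find one clean sequence with $\mathcal N$ eigenvalues converging in $(\frac12,1)$. Indeed, by (14) we may pass to a subsequence whose limiting eigenvalues are locally finite in $(-1,1)$. We then apply (d), (a) and (c) to arbitrarily small intervals around the limits.

Start from the sequence of Lemma 2. Its number of eigenvalues in $[-\frac34,\frac34]$ is bounded by (14). The number in $(-1,-\frac34]$ is bounded by (b) and (c).

Suppose the number in $[\frac34,1)$ is unbounded as $k\to\infty$. Then $N(y_k,t_k;I)\ge\mathcal N$ for some $y_k\ge L$ and some compact $I\subset[\frac34,1)$. By (a) and (c), any clean sequence with $y_k=o(t_k)$ eventually has $\mathcal N$ eigenvalues in $I$. A subsequence of it is what we need.

Otherwise, pass to a subsequence along which all eigenvalues converge in $[-1,1]$. By (d) and (b), no limit lies in $(-1,-\frac12)$. By Lemma 2 and (14), the limits satisfy
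$$\sum_j\big(2\kappa_j-\tfrac83\kappa_j^3\big)\ge D-2E=\tfrac23Q .$$
Only limits in $(\frac12,1)$ contribute positively, each at most $\frac23$. So there are at least $\lceil Q\rceil$ of them. ∎

It remains to pass from eigenvalues to the profiles in (3). We use a compactness and rigidity argument in the style of Refs. [9,16], with (13) in place of a smallness assumption.

**Lemma 5.** *Let $\Psi_1,\dots,\Psi_m$ be free finite-energy solutions, where $\Psi_j$ has the eigenvalue $\lambda_j$. Along a common sequence of times $t\ge0$, translates of each $\Psi_j$ converge locally uniformly to $S_{\lambda_j}$, up to a phase.*

*Proof.* Consider all tuples of local limits of translates at common times. Keep those whose $j$th entry has a $\lambda_j$-eigenfunction with its maximum at the origin. This set is nonempty and compact. It is invariant under forward evolution followed by recentering. Choose an element of least total energy. We show that each entry is a soliton.

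Let $\Psi(t)$ be the evolution of an entry, and let $Y(t)$ be a maximum point of its eigenfunction, with $Y(0)=0$. By minimality, local limits of $\Psi(\cdot+Y(t),t)$ lose no energy. So the energy is *tight*: its part in $|x-Y(t)|>R$ tends to zero as $R\to\infty$, uniformly for $t\ge0$.

Take any eigenvalue $\lambda$ of $\Psi$, with normalized eigenfunction. By tightness, this function is exponentially localized at $Y(t)$, uniformly in time. It follows that $|Y(t)|\le C(1+t)$, that $G=-\log F$ is bounded at $x=Y(t)$, and that $p=G_x$ is bounded above and away from zero on $x\ge Y(t)$.

Both $\Psi$ and $\tilde\Psi$ have bounded energy, so (12) bounds $p_x$ and $pd$ in $L^2$. On $x\ge Y(t)$, the functions $d$, $2\omega_1+p$ and $\omega_1^2-\kappa^2=|\Psi|^2-1+2\lambda d-d^2$ are then bounded in $L^2$. So is $p-2\kappa$, which gives
$$G=2\kappa(x-Y)+O\big(1+\sqrt{x-Y}\big)\qquad(x\ge Y).$$

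Also, $G_t+\lambda G_x=-pd$ is bounded in $L^2$. Averaging $G(x+\lambda t,t)-G(x,0)$ over $x\in[Kt,(K+1)t]$, with $K$ large, yields
$$Y(t)=\lambda t+O(1+\sqrt t).$$
Hence $\Psi$ has only one eigenvalue, and $\tilde\Psi$ has none.

The energy of $\tilde\Psi$ is also tight around $Y(t)$. Indeed, the eigenfunctions converge in $L^2$ under recentered limits. The transformation thus commutes with these limits, and it always lowers the energy by $\frac43\kappa^3$.

Put $y=x-\lambda t$ and $\tilde\zeta=|\tilde\Psi|^2-1$. The mass and momentum balances give
$$\frac d{dt}\int A(y)(\tilde j+\lambda\tilde\zeta)=\int A'\big(|\tilde\Psi_x|^2+\tfrac12\tilde\zeta^2+\kappa^2\tilde\zeta\big)-\tfrac14\int A'''\tilde\zeta .$$
Take $A$ odd with $A'=\chi(y/R)^2-(R/T)\chi(y/T)^2$, where $R$ is a large fixed multiple of $\sqrt T$. Then $|A|\le CR$, and $A=0$ for $|y|\ge2T$.

Tightness gives $\int_{|y|<2T}(|\tilde j|+|\tilde\zeta|)=o(\sqrt T)$. So the left side has time average $o(1)$ over $[0,T]$. By tightness and (13), the right side is at least $E(\tilde\Psi)-o(1)$. Therefore $\tilde\Psi$ is constant.

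Now $u/F$ is the solution for $\tilde\Psi$ that decays at $-\infty$. So $u/\bar u$ is constant and $\omega+p=\kappa-i\lambda$. Equation (12) becomes $p_x=p(2\kappa-p)$, whence $p=\kappa(1+\tanh\kappa x)$ up to a translation. Thus $\Psi=\omega u/\bar u$ is $S_\lambda$ up to a phase. ∎

We can now prove (3). If emission with the velocities of Lemma 4 failed for some $\varepsilon$, there would be intervals $[t_k,t_k+k]$, with $t_k\to\infty$, on which (3) never holds. Choose clean points $y_k\in[\sqrt{t_k},2\sqrt{t_k}]$.

The eigenfunctions supplied by Lemma 4 concentrate near boundedly many sites, far to the right of $y_k$. Along a subsequence these sites form clusters of bounded size and diverging separation. Around each cluster, $\psi(\cdot,t_k+t)$ converges locally to a free solution.

Orthonormality of the eigenfunctions passes to the direct sum of these limits, and eigenvalues are simple. A velocity repeated $m$ times is therefore an eigenvalue of at least $m$ different clusters. Assign a cluster to each $\lambda_j$, using different clusters for equal velocities, and apply Lemma 5.

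Windows in different clusters are disjoint for large $k$. Windows in the same cluster separate along the sequence of Lemma 5, because solitons of different velocities are not translates of each other. So (3) holds at time $t_k+t$ for some fixed $t\ge0$ and all large $k$, a contradiction.

Finally we return to two dimensions. Let $R_w=w\sqrt{c\mu}$. The radial form of Eq. (1) is Eq. (2) with the additional term $\psi_x/[2(R_w-x)]$ on the right. The initial state minimizes $\mathcal E_{1/c}$ with the weight $1-x/R_w$ on $x<R_w$.

A trial function bounds this minimum uniformly in $w$. The only negative term, $-\rho/c$ on $x<0$, is absorbed by $U\rho$ and $\rho^2$ up to a constant. So the remaining terms are bounded separately. By conservation of the weighted $\mathcal E_1$, they stay bounded at all times.

Every local limit as $w\to\infty$ is thus a finite-energy solution of Eq. (2). Its initial value is a positive stationary profile for $\gamma=1/c$, hence $f_{1/c}$. By uniqueness, the radial solution converges to our solution of Eq. (2), locally uniformly in $(x,t)$. The strict inequalities (3) pass to all large $w$, and the theorem is proved.

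In conclusion, raising the interaction in a sufficiently wide boxlike trap produces ring dark solitons for every power-law wall. Their number is bounded below by two equilibrium edge widths through Eq. (4), and explicitly by Eq. (5). The soliton-free window above $c=1$ in Ref. [8] is consequently a finite-size effect.

Our results are lower bounds, and for a hard wall at large $c$, Eq. (4) gives half the exact number. We have not estimated the trap radius or the waiting time required, so the bounds need not hold for the small traps simulated in Ref. [8]. The later breakup of the rings into vortex pairs needs perturbations that break radial symmetry and is not treated here.

**References**

[1] G. Theocharis, D. J. Frantzeskakis, P. G. Kevrekidis, B. A. Malomed and Yu. S. Kivshar, Phys. Rev. Lett. **90**, 120403 (2003).

[2] O. Gamayun, Yu. V. Bezvershenko and V. Cheianov, Phys. Rev. A **91**, 031605 (2015).

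[3] F. Franchini, A. Gromov, M. Kulkarni and A. Trombettoni, J. Phys. A **48**, 28FT01 (2015).

[4] E. J. Halperin and J. L. Bohn, Phys. Rev. Research **2**, 043256 (2020).

[5] Z.-X. Niu and C. Gao, "Dynamical nonlinear excitations induced by interaction quench in a two-dimensional box-trapped Bose-Einstein condensate," arXiv:2303.08972.

[6] H. Tamura, C.-A. Chen and C.-L. Hung, Phys. Rev. X **13**, 031029 (2023).

[7] M. Sciacca, C. F. Barenghi and N. G. Parker, Phys. Rev. A **95**, 013628 (2017).

[8] R. Du, J.-C. Xing, B. Xiong, J.-H. Zheng and T. Yang, "Quench dynamics of Bose-Einstein condensates in boxlike traps," arXiv:2205.15986.

[9] F. Béthuel, P. Gravejat and D. Smets, Ann. Sci. Éc. Norm. Supér. **48**, 1327 (2015).

[10] J. Holmer and N. Malik, "Direct virial estimates and asymptotic stability of gray solitons," arXiv:2611.40174.

[11] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003); P. Gérard, Ann. Inst. H. Poincaré C **23**, 765 (2006).

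[12] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[13] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978).

[14] G. Teschl, Proc. Amer. Math. Soc. **126**, 2873 (1998); reviewed in A. Beigl, J. Eckhardt, A. Kostenko and G. Teschl, arXiv:1410.1152.

[15] U.-W. Schmincke, Proc. Roy. Soc. Edinburgh A **80**, 67 (1978).

[16] Y. Martel and F. Merle, J. Math. Pures Appl. **79**, 339 (2000).
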